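\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\e{\epsilon}
\def\Z{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Qe{{\mathcal Q}_\epsilon}
\def\mS{{\mathfrak S}}
\def\mR{{\mathcal R}}
\def\q{{\mathbf q}}
\def\by{{\boldsymbol y}}
\def\bt{{\boldsymbol t}}
\def\id{{\rm id}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The quantum geometric $R$-matrix]
{A direct proof of the Yang-Baxter relation for the quantum geometric $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T25, 13F60, 17B37}

\begin{abstract}
Inoue, Lam and Pylyavskyy used quantum cluster mutations to show that their
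quantum geometric $R$-matrices are skew field automorphisms generating an action
of the symmetric group. We give a short proof from the defining relations of the
quantum torus. As applications, we determine the skew field of invariants and
recover the Yang-Baxter relation for the quantum cluster $R$-matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The geometric $R$-matrix is a birational transformation of two $n$-tuples of
variables. It tropicalizes to the combinatorial $R$-matrix of symmetric power
crystals in affine type $A$. Applied to neighboring members of a list of $m$ such
tuples, it generates a birational action of the symmetric group $\mS_m$; see
\cite{Yam,KNY,Et,LP12}.

\subsection{Quantum geometric $R$-matrix}
Inoue, Lam and Pylyavskyy \cite{ILP} lifted this action to the skew fraction field
$\Qe$ of a quantum torus. Their first main result
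\cite[Theorems 5.2 and 5.3]{ILP} has two parts: certain substitutions
$R^\e_1,\ldots,R^\e_{m-1}$ define morphisms of $\Qe$, and these morphisms satisfy
the Coxeter relations of $\mS_m$. Our purpose is to prove both parts
(Theorems~\ref{thm:mor} and~\ref{thm:YB}) by elementary means.

In \cite{ILP} both parts are deduced from cluster theory. One follows a quiver on
a cylinder through $2n-2$ mutations, computes the effect on tropical and on quantum
$y$-variables, and compares the answer with $R_j^\e$. Identities are lifted from
tropical to quantum seeds by the periodicity theorems of \cite{IIKKN,FG09b,KN},
the first of which was proved by categorification.

The proof given here uses none of this. One identity for the polynomials $\kappa_i$
that define $R_j^\e$ (Lemma~\ref{lem:key}) shows that certain sums and products of
two generators are unchanged, and that one basic commutation relation is preserved.
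Expanding the commutator of two unchanged sums then gives the remaining commutation
relations, one after another. The Coxeter relations follow from the uniqueness of a
factorization of a difference operator.

\subsection{Invariants and the cluster $R$-matrix}
The same difference operator shows that the quantum loop elementary symmetric
functions of \cite{ILP} generate the whole skew field of invariants
(Theorem~\ref{thm:inv}). This appears to be new; the commutative case is
\cite[Theorem 4.1]{LP11}. We also reverse the order of deduction in \cite{ILP}, and
obtain the Yang-Baxter relation for the quantum cluster $R$-matrix from that for
$R^\e_j$, again without periodicity theorems (Corollary~\ref{cor:cluster}). We do not
revisit the explicit formulae for commutative cluster variables in \cite[\S3]{ILP}.

\subsection{Earlier work}
The closest predecessor of our approach is due to Doliwa \cite{Dol}, who proved the
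Coxeter relations for a version of the geometric $R$-matrix acting on tuples in a
division ring whose cyclic products are central; see also \cite{DN}. That paper does
not treat the preservation of commutation relations, and mentions quantization as an
expectation. Deducing Yang-Baxter relations from unique factorization is a standard
idea \cite{Ves,LP12,Dol}, as is factoring periodic difference operators by means of
their kernels (see for example \cite{Izo}). In \S\ref{ssec:YB} we give a complete
version over a skew field. The additive form \eqref{eq:add} of the $R$-matrix and
Lemma~\ref{lem:three}(1),(2) are known from \cite{NY,Dol,DN,ILP}.

From \cite[\S7.5]{ILP} we borrow one of the equalities of Lemma~\ref{lem:key}, the
treatment of the generators that $R^\e_j$ does not move, and the plan of inducting on
the distance between two generators. There the induction is driven by the relations
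among mutated quantum $y$-variables. The new point is that Lemma~\ref{lem:three} can
drive it instead.

The mutation sequence of \cite{ILP} has been studied for more general quivers, with
shorter proofs in the commutative case \cite{GS,IIO,MOT}. Kuroki \cite{Kur} quantized
other birational Weyl group actions using non-integral powers of Chevalley generators.
We know of no earlier proof of Theorem~\ref{thm:mor} that avoids quantum mutations.

\medskip
\noindent{\bf Outline.}
In \S\ref{sec:def} we give the definitions and state the two theorems. In
\S\ref{sec:proof} we prove them. The last two sections contain the applications and are
not needed for the proof: \S\ref{sec:inv} concerns invariants, and \S\ref{sec:cluster}
the quantum cluster $R$-matrix.

\section{Quantum geometric $R$-matrix}\label{sec:def}

\subsection{Quantum torus}
Fix $n,m\geq2$. Put $\chi(d)=1$ if $n$ divides $d$, and $\chi(d)=0$ otherwise. Take
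generators $q_{j,i}$ with $1\leq j\leq m$ and $i\in\Z/n\Z$, and call
$\q_j=(q_{j,i})_i$ the $j$-th {\it column}. For $j\leq j'$ and $d=(i+j)-(i'+j')$, set
\begin{equation}\label{eq:form}
\br{q_{j,i}}{q_{j',i'}}=
\begin{cases}
\chi(d-1)-\chi(d+1) & \text{if } j=j',\\
\chi(d-1)-2\chi(d)+\chi(d+1) & \text{if } j<j'.
\end{cases}
\end{equation}
Extend this to a skew-symmetric form on Laurent monomials, bilinear in the exponents.
The {\it quantum torus} is the $\QQ(\e)$-algebra generated by the $q_{j,i}^{\pm1}$,
subject to
$$
xy=\e^{\br xy}yx
$$
for generators, and hence for monomials, $x$ and $y$. The ordered Laurent monomials form
a basis. This algebra is an Ore domain \cite[Appendix]{BZ}, and $\Qe$ denotes its skew
field of fractions. All morphisms below are $\QQ(\e)$-linear.

For $n\geq3$ this is exactly \cite[Definition 5.1]{ILP}. For $n=2$ the cases of that
definition overlap, and \eqref{eq:form} adds their exponents.

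Each line of \eqref{eq:form} sums to zero over $d\in\Z/n\Z$, so the elements
$$
P_j:=q_{j,n}\,q_{j,n-1}\cdots q_{j,1}
$$
are central. A cyclic rotation of this product is conjugate to $P_j$, and therefore
equal to $P_j$.

\subsection{Definition of the $R$-matrix}\label{ssec:R}
Fix $1\leq j\leq m-1$, and write $p_i=q_{j,i}$, $q_i=q_{j+1,i}$, $P=P_j$ and
$Q=P_{j+1}$. For these two columns, \eqref{eq:form} reads
\begin{equation}\label{eq:pq}
\begin{split}
\br{p_i}{p_l}=\br{q_i}{q_l}&=\chi(i-l-1)-\chi(i-l+1),\\
\br{p_i}{q_l}&=\chi(i-l)-2\chi(i-l-1)+\chi(i-l-2).
\end{split}
\end{equation}
Following \cite{ILP}, define
\begin{gather*}
\kappa_i=\sum_{s=0}^{n-1}(p_{i-1}p_{i-2}\cdots p_{i-s})(q_{i-s-2}\,q_{i-s-3}\cdots q_{i-n}),\\
p_i'=\kappa_i^{-1}q_i\,\kappa_{i+1},\qquad q_i'=\kappa_{i+1}^{-1}\,p_i\,\kappa_i,
\end{gather*}
where the two brackets have $s$ and $n-1-s$ factors. Put $x'=x$ for the generators $x$
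in the other columns. The {\it quantum geometric $R$-matrix} $R_j^\e$ is the
substitution $x\mapsto x'$.

\begin{example}
For $n=3$ we have
$$
q_1'=(q_3q_2+p_1q_2+p_1p_3)^{-1}\,p_1\,(q_2q_1+p_3q_1+p_3p_2).
$$
\end{example}

\subsection{Yang-Baxter relation}

\begin{thm}[{\cite[Theorem 5.2]{ILP}}]\label{thm:mor}
The elements $x'$ satisfy the same commutation relations as the generators $x$, and
$R_j^\e$ extends to a morphism of skew fields $\Qe\to\Qe$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.3]{ILP}}]\label{thm:YB}
The morphisms $R_1^\e,\ldots,R_{m-1}^\e$ satisfy
$$
(R_j^\e)^2=\id,\qquad R_j^\e R_{j+1}^\e R_j^\e=R_{j+1}^\e R_j^\e R_{j+1}^\e,\qquad
R_h^\e R_j^\e=R_j^\e R_h^\e\quad(|h-j|>1).
$$
Hence they are automorphisms, and they define an action of $\mS_m$ on $\Qe$.
\end{thm}

The proofs are in \S\ref{ssec:mor} and \S\ref{ssec:YB}.

\section{Proofs}\label{sec:proof}

\subsection{Identities for two adjacent columns}
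Put $w_l=p_l^{-1}q_{l-1}$. From \eqref{eq:pq} we get
\begin{equation}\label{eq:w}
\br{p_i}{w_l}=-\br{q_i}{w_l}=2\chi(l-i-1)-2\chi(l-i).
\end{equation}
We call the products $q_ip_i$, and the generators outside the two columns,
{\it neutral}. By \eqref{eq:w} and \eqref{eq:form}, neutral elements commute with every
$w_l$. Note also that, up to a power of $\e$, the $(s-1)$-st term of $\kappa_i$ is the
$s$-th term multiplied by $w_{i-s}$.

\begin{lem}\label{lem:key}
For every $i$ we have
$$
p_i\kappa_i-P=\kappa_{i+1}q_i-Q=\e^2(\kappa_ip_i-P)=\e^2(q_i\kappa_{i+1}-Q).
$$
\end{lem}

\begin{proof}
Let $\lambda=\sum_{s=0}^{n-2}(p_{i-1}\cdots p_{i-s})(q_{i-s-2}\cdots q_{i-n+1})$.
Splitting off the last term of $\kappa_i$ and the first term of $\kappa_{i+1}$ gives
$$
\kappa_i=\lambda q_i+p_i^{-1}P,\qquad \kappa_{i+1}=p_i\lambda+q_i^{-1}Q.
$$
So the claim is that $p_i\lambda q_i=\e^2\lambda q_ip_i=\e^2q_ip_i\lambda$.

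Consecutive terms of $\lambda$ differ by the factors $w_{i-s}$ with $1\leq s\leq n-2$,
which commute with $p_i$ and $q_i$ by \eqref{eq:w}. Hence the commutation of $\lambda$
with $p_i$ or $q_i$ can be read off from any one term. The last term is
$p_i^{-1}Pp_{i+1}^{-1}$ and the first is $q_{i-1}^{-1}Qq_i^{-1}$. Thus \eqref{eq:pq} gives
$$
p_i\lambda=\e^{1-\chi(2)}\lambda p_i,\qquad
\lambda q_i=\e^{1-\chi(2)}q_i\lambda,\qquad
p_iq_i=\e^{1+\chi(2)}q_ip_i,
$$
and the claim follows.
\end{proof}

Put $\delta=P-Q$, a nonzero central element. By Lemma~\ref{lem:key} we have
$q_i\kappa_{i+1}=\kappa_ip_i-\delta$ and $p_i\kappa_i=\kappa_{i+1}q_i+\delta$, that is,
\begin{equation}\label{eq:add}
p_i'=p_i-\delta\kappa_i^{-1},\qquad q_i'=q_i+\delta\kappa_{i+1}^{-1}.
\end{equation}

\begin{lem}\label{lem:three}
For every $i$ we have
\begin{enumerate}
\item $p_i'+q_{i-1}'=p_i+q_{i-1}$,
\item $q_i'p_i'=q_ip_i$,
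\item $q_{i-1}'p_i'=\e^2p_i'q_{i-1}'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from \eqref{eq:add}. For (2), we compute
$$
q_i'p_i'=\kappa_{i+1}^{-1}p_i\kappa_i\,(p_i-\delta\kappa_i^{-1})
=\kappa_{i+1}^{-1}(p_i\kappa_i-\delta)\,p_i=q_ip_i.
$$
For (3), write $u=p_i$, $v=q_{i-1}$, $\kappa=\kappa_i$ and $r=\delta\kappa^{-1}$. Since
$vu=\e^2uv$, the difference of the two sides is
$$
(v+r)(u-r)-\e^2(u-r)(v+r)=(ru-vr-r^2)-\e^2(ur-rv-r^2).
$$
Multiplying by $\kappa$ on the left and on the right, and dividing by $\delta$, we obtain
$$
\bigl((u\kappa-P)-\e^2(\kappa u-P)\bigr)-\bigl((\kappa v-Q)-\e^2(v\kappa-Q)\bigr).
$$
Both parts vanish by Lemma~\ref{lem:key}, applied at $i$ and at $i-1$ respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mor}}\label{ssec:mor}
For a product $x$ of generators, let $x'$ be the corresponding product of primed
generators. Call a pair $(x,y)$ {\it good} if $x'y'=\e^{\br xy}y'x'$. This condition is
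symmetric in $x$ and $y$. We first show that all pairs of generators are good.

\smallskip
\noindent{\it Step 1: neutral elements.}
Let $c$ be neutral, so that $c'=c$ by Lemma~\ref{lem:three}(2). Since $p_l\kappa_l$ is $P$
times a polynomial in $w_1,\ldots,w_n$, it commutes with $c$. Hence so do
$$
p_l'p_l^{-1}=1-\delta(p_l\kappa_l)^{-1}\qquad\text{and}\qquad
q_l^{-1}q_l'=(p_l'p_l^{-1})^{-1}.
$$
Therefore $(c,y)$ is good for every generator $y$.

Taking $c=q_ip_i$, we see that $(p_i,y)$ is good if and only if $(q_i,y)$ is good. So if
one of the four pairs in $\{p_i,q_i\}\times\{p_l,q_l\}$ is good, then all four are. Let
$G(d)$ be the statement that they are good whenever $i=l+d$. It remains to prove $G(d)$
for $0\leq d\leq n-1$.

\smallskip
\noindent{\it Step 2: induction on $d$.}
The pair $(p_i,p_i)$ gives $G(0)$, and Lemma~\ref{lem:three}(3) gives $G(1)$. Assume
$G(d-1)$ and $G(d)$, where $1\leq d\leq n-2$. Let $i=l+d$, and write
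$[x,y]=xy-\e^{\chi(d-1)}yx$. Since $\chi(d)=\chi(d+1)=0$, formula \eqref{eq:pq} gives
$$
\br{p_i}{p_l}=\br{q_{i-1}}{q_{l-1}}=\br{p_i}{q_{l-1}}=-\br{q_{i-1}}{p_l}=\chi(d-1).
$$
Expanding, and using $G(d)$ in the second line, we find
\begin{align*}
[p_i+q_{i-1},\,p_l+q_{l-1}]&=[q_{i-1},p_l],\\
[p_i'+q_{i-1}',\,p_l'+q_{l-1}']&=[q_{i-1}',p_l']+[p_i',q_{l-1}'].
\end{align*}
The left-hand sides are equal by Lemma~\ref{lem:three}(1). Moreover
$[q_{i-1},p_l]=[q_{i-1}',p_l']$ by $G(d-1)$: for $d>1$ both are zero, and for $d=1$ they
are $(1-\e^2)q_lp_l$ and $(1-\e^2)q_l'p_l'$, which agree by Lemma~\ref{lem:three}(2).
Hence $[p_i',q_{l-1}']=0$. This says that $(p_i,q_{l-1})$ is good, and proves $G(d+1)$.

\smallskip
\noindent{\it Step 3: extension to fractions.}
The elements $x'$ are nonzero, so we now have a homomorphism from the quantum torus to
$\Qe$. It extends to $\Qe$ provided it is injective. Order the exponent lattice
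$\Z^{nm}$ by total degree in $p_1,\ldots,p_n$, breaking ties lexicographically. Leading
exponents add under multiplication, so they are defined on $\Qe\setminus\{0\}$. By
clearing a common denominator, one sees that elements with distinct leading exponents are
linearly independent over $\QQ(\e)$.

The leading term of $\kappa_i$ is $p_i^{-1}P$. So $p_i'$ and $q_i'$ have the same leading
exponents as $p_iq_ip_{i+1}^{-1}$ and $p_{i+1}$. Together with the exponents of the
generators in the other columns, these form a basis of $\Z^{nm}$. Thus distinct ordered
monomials have images with distinct leading exponents, and the homomorphism is
injective. \qed

\subsection{Proof of Theorem~\ref{thm:YB}}\label{ssec:YB}
We have $R_j^\e(Q)=q_n'\cdots q_1'=\kappa_1^{-1}P\kappa_1=P$. Also $R_j^\e$ fixes $PQ$,
which is a power of $\e$ times the product of the $q_ip_i$. Hence $R_j^\e$ exchanges
$P_j$ and $P_{j+1}$, and it fixes the other $P_h$.

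Define operators on sequences $\psi=(\psi_i)_{i\in\Z}$ in $\Qe$ by
$$
(L_j\psi)_i=\psi_{i+1}-q_{j,i}\,\psi_i,\qquad L=L_mL_{m-1}\cdots L_1.
$$
In the notation of \S\ref{ssec:R},
$$
(L_{j+1}L_j\psi)_i=\psi_{i+2}-(p_{i+1}+q_i)\,\psi_{i+1}+q_ip_i\,\psi_i.
$$
So by Lemma~\ref{lem:three}(1),(2), every $R_j^\e$ fixes the coefficients of $L$.

\begin{lem}\label{lem:unique}
A morphism $g\colon\Qe\to\Qe$ that fixes $P_1,\ldots,P_m$ and the coefficients of $L$ is
the identity.
\end{lem}

\begin{proof}
Let $\tilde L_j$ be obtained by applying $g$ to the coefficients of $L_j$. Suppose that
\begin{equation}\label{eq:LL}
L_m\cdots L_j=\tilde L_m\cdots\tilde L_j,
\end{equation}
as is the case for $j=1$. Let $V$ be the set of sequences with $\psi_{i+n}=P_j\psi_i$ for
all $i$. Since $P_j$ is central, every $L_h$ maps $V$ to itself. A solution of
$L_h\psi=0$ satisfies $\psi_{i+n}=P_h\psi_i$, so $L_h$ is injective on $V$ for $h\neq j$.

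Let $\psi$ be the solution of $\tilde L_j\psi=0$ with $\psi_0=1$. Its entries are nonzero,
and it lies in $V$ because $g(P_j)=P_j$. By \eqref{eq:LL} and injectivity, $L_j\psi=0$.
Therefore
$$
g(q_{j,i})=\psi_{i+1}\psi_i^{-1}=q_{j,i}
$$
for all $i$, and $\tilde L_j=L_j$. The operator $L_j$ is surjective on the set of all
sequences, so we may cancel it from \eqref{eq:LL} and continue with $j+1$.
\end{proof}

The lemma applies to $(R_j^\e)^2$, to $(R_j^\e R_{j+1}^\e)^3$, and to $(R_h^\e R_j^\e)^2$
for $|h-j|>1$, since each of these permutes $P_1,\ldots,P_m$ trivially. This proves
Theorem~\ref{thm:YB}. \qed

\section{Invariants of the quantum geometric $R$-matrix}\label{sec:inv}

For $1\leq k\leq m$ and $r\in\Z/n\Z$, the {\it quantum loop elementary symmetric
function} of \cite[\S6.2]{ILP} is
$$
e_k^{(r)}=\sum_{j_1<\cdots<j_k}q_{j_1,\,r+1-j_1}\,q_{j_2,\,r+2-j_2}\cdots q_{j_k,\,r+k-j_k}.
$$
The coefficient of $\psi_r$ in $(L\psi)_{r-m+k}$ is $(-1)^k$ times this sum with every
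product reversed. By \eqref{eq:form}, the reversal multiplies all terms by the same power
of $\e$. So up to scalars the $e_k^{(r)}$ are the non-leading coefficients of $L$. In
particular they are invariant, which is \cite[Corollary 6.3]{ILP}.

\begin{thm}\label{thm:inv}
The skew field $\Qe^{\mS_m}$ is generated over $\QQ(\e)$ by the $e_k^{(r)}$.
\end{thm}

\begin{proof}
Let $F_0$ be the skew field they generate, and let $F_j$ be the skew field generated by
$F_0$ and $P_1,\ldots,P_j$. The group $H_j$ generated by $R_j^\e,\ldots,R_{m-1}^\e$ fixes
$F_{j-1}$ pointwise, and moves $P_j$ to each of the distinct central elements
$P_j,\ldots,P_m$. Inverting a Vandermonde matrix, we see that
\begin{itemize}
\item[$(*)$] a polynomial of degree at most $m-j$ with $H_j$-invariant coefficients that
vanishes at $P_j$ is zero.
\end{itemize}

We show by induction on $j$ that $F_j=\sum_{s=0}^{m-j}F_{j-1}P_j^s$, and that $F_j$
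contains $\q_1,\ldots,\q_j$. Dividing $L$ on the right by the monic operator
$L_{j-1}\cdots L_1$ shows that $L_m\cdots L_j$ has coefficients in $F_{j-1}$. Let
$L_j\psi=0$ with $\psi_0=1$, and let $W$ be the left $F_{j-1}$-span of
$\psi_0,\psi_1,\psi_2,\ldots$. The recurrence $L_m\cdots L_j\psi=0$ gives
$\dim W\leq m-j+1$. But $W$ contains all the powers $P_j^s=\psi_{sn}$ with $s\geq0$, and
the first $m-j+1$ of them are independent by $(*)$. So these form a basis, and $W$ is the
ring $F_{j-1}[P_j]$. As a domain of finite dimension over a skew field, it is a skew
field. Thus $W=F_j$, and it contains $q_{j,i}=\psi_{i+1}\psi_i^{-1}$. This completes the
induction, and shows that $F_m=\Qe$.

Now let $f=\sum_{s=0}^{m-j}c_sP_j^s\in F_j$ be invariant, with $c_s\in F_{j-1}$. Applying
$(*)$ to $\sum_sc_st^s-f$ gives $f=c_0\in F_{j-1}$. Descending from $j=m$, we conclude
that every invariant lies in $F_0$.
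\end{proof}

\section{Quantum cluster $R$-matrix}\label{sec:cluster}

In this section $n\geq3$, and $\Qe$ has $m+2$ columns, numbered $0,\ldots,m+1$.

\subsection{Quantum mutation}
We recall some standard facts from \cite[\S3]{FG09a}. A {\it quantum $y$-seed} in $\Qe$ is
a family $\by=(y_v)$ generating a quantum torus with relations
$y_vy_k=\e^{2b_{kv}}y_ky_v$. The integers $b_{kv}$ are determined by $\by$, and they
define a quiver with $\max(b_{kv},0)$ arrows from $k$ to $v$. The mutation $\mu_k$
replaces $y_k$ by $y_k^{-1}$, and replaces each other $y_v$ by
$$
y_v\prod_{s=1}^{b_{kv}}(1+\e^{2s-1}y_k^{-1})^{-1}\quad(b_{kv}\geq0),\qquad
y_v\prod_{s=1}^{-b_{kv}}(1+\e^{2s-1}y_k)\quad(b_{kv}\leq0).
$$
It is an involution, and it changes the quiver by the usual quiver mutation. By its
definition it commutes with automorphisms of $\Qe$, applied entrywise.

Let $z$ be a nonconstant monomial such that $\br xz$ is even for all monomials $x$.
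Conjugation by the quantum dilogarithm, the power series $\Psi(z)=1+\cdots$ with
$\Psi(\e^2z)=(1+z)\Psi(z)$, gives an automorphism $\Phi_z$ of $\Qe$ such that
$$
\Phi_z(x)=x\prod_{s=1}^{-b}(1+\e^{2s-2}z)\qquad\text{for monomials $x$ with }\br xz=2b\leq0.
$$
For $b=1$, taking inverses gives $\Phi_z(x)=(1+z)^{-1}x$. So if $\by$ consists of monomials
and $y_k=\e^{-1}z$, then $\mu_k$ acts by
\begin{equation}\label{eq:mut}
y_k\mapsto\Phi_z(y_k^{-1}),\qquad
y_v\mapsto\begin{cases}\Phi_z(zy_v)&\text{if }b_{kv}=1,\\
\Phi_z(y_v)&\text{if }b_{kv}\leq0,\ v\neq k.\end{cases}
\end{equation}

\subsection{From the geometric to the cluster $R$-matrix}
For $0\leq j\leq m$ and $i\in\Z/n\Z$, put
$$
y_{j,i}=\e^{-1}q_{j,i}^{-1}\,q_{j+1,i-1},
$$
as in \cite[Proposition 7.8]{ILP}. These monomials have linearly independent exponents.
By \eqref{eq:w}, they form a seed $\by$ whose quiver has arrows from $(j,i)$ to $(j,i+1)$,
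$(j-1,i)$ and $(j+1,i-1)$, whenever these vertices exist. This is the triangular grid
quiver $Q_{n,m}$ of \cite{ILP}.

Fix $j$, and label the vertices of the $j$-th cycle by $1,\ldots,n$. Let $\tau$ exchange
the labels $n-1$ and $n$, and let $A=\mu_{n-1}\cdots\mu_2\mu_1$. The {\it quantum cluster
$R$-matrix} of \cite{ILP} is
$$
\mR_j=\tau\,(\mu_1\cdots\mu_{n-2})(\mu_n\mu_{n-1}\cdots\mu_1)=A^{-1}\tau A.
$$
The second expression, used in \cite{MOT}, comes from $\tau\mu_n=\mu_{n-1}\tau$.

\begin{thm}[{cf. \cite[Theorems 7.3 and 7.9]{ILP}}]\label{thm:cluster}
We have $\mR_j(\by)=R_j^\e(\by)$.
\end{thm}

\begin{proof}
Since $R_j^\e$ is an automorphism, it commutes with $A$. So it suffices to prove that
$R_j^\e(A\by)=\tau A\by$. Write $y_i^-,y_i,y_i^+$ for $y_{j-1,i},y_{j,i},y_{j+1,i}$,
omitting $y_i^-$ if $j=0$ and $y_i^+$ if $j=m$. Thus $y_i=\e^{-1}w_i$. For
$1\leq k\leq n-1$, put $z_k=w_1\cdots w_k$ and $\pi_k=p_k\cdots p_1$. From \eqref{eq:w} we
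obtain $\br{p_i}{z_k}=2\chi(i)-2\chi(i-k)$ and, by induction on $k$,
\begin{equation}\label{eq:z}
z_k=\pi_k^{-1}\,q_{k-1}\cdots q_1q_0,\qquad z_{n-1}w_n=\e^2Q/P.
\end{equation}
Write $\equiv$ for equality up to powers of $\e$ and of neutral elements. Every monomial
$x$ satisfies $x\equiv\prod_ip_i^{a_i}$ for some $a_i\in\Z$, and then
$\br x{z_k}=2(a_n-a_k)$. In particular
$$
y_i^-\equiv p_{i-1},\qquad y_i\equiv(p_{i-1}p_i)^{-1},\qquad y_i^+\equiv p_i.
$$

We apply \eqref{eq:mut} for $k=1,\ldots,n-1$ in turn, pulling out the automorphism at each
step. At step $k$ the monomial at vertex $k$ is $\e^{-1}z_k$. The monomials with
$b_{kv}>0$ all have $b_{kv}=1$, and they are the following:
\begin{itemize}
\item for $k=1$, the monomials $y_1^-$ and $y_n^+$, which become
$z_1y_1^-\equiv z_1y_n^+\equiv p_1^{-1}$;
\item for $k>1$, the monomial $\e z_{k-1}^{-1}$ at vertex $k-1$, which becomes $y_k$;
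\item for $k<n-1$, the monomial $y_{k+1}$, which becomes $\e^{-1}z_{k+1}$.
\end{itemize}
(This is the first half of the tropical computation in \cite[Lemma 7.5]{ILP}.) Hence
$A\by=\Phi(\bt)$ with $\Phi=\Phi_{z_1}\cdots\Phi_{z_{n-1}}$, where $\bt$ has the entries
$$
(y_2,\ldots,y_{n-1},\ \e z_{n-1}^{-1},\ y_n)
$$
on the $j$-th cycle, has $z_1y_1^-$ and $z_1y_n^+$ in place of $y_1^-$ and $y_n^+$, and
agrees with $\by$ elsewhere.

Let $\sigma$ be the involutive automorphism $p_n\mapsto(Q/P)p_n$, $q_n\mapsto(P/Q)q_n$ that
fixes the other generators. By \eqref{eq:z} it exchanges $y_n$ and $\e z_{n-1}^{-1}$, and
it fixes the other entries of $\bt$. So $\sigma(\bt)=\tau\bt$, and it remains to show that
$R_j^\e\Phi=\Phi\sigma$.

The skew field $\Qe$ is generated by the neutral elements, $P$, and
$\pi_1,\ldots,\pi_{n-1}$. Both $R_j^\e\Phi$ and $\Phi\sigma$ fix the neutral elements and
send $P$ to $Q$. Next, $\Phi_{z_s}$ fixes $\pi_k$ for $s>k$. For $s\leq k$ it sends $\pi_k$
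to $\pi_k+\pi_kz_s$, and fixes $\pi_kz_l$ for $s<l\leq k$. Therefore
$$
\Phi\sigma(\pi_k)=\Phi(\pi_k)=\pi_k(1+z_1+\cdots+z_k)
=\sum_{l=0}^k(p_k\cdots p_{l+1})(q_{l-1}\cdots q_0)=:K_k.
$$
As in \cite{DN}, these polynomials satisfy
$K_k=(p_k+q_{k-1})K_{k-1}-q_{k-1}p_{k-1}K_{k-2}$, with $K_0=1$ and $K_{-1}=0$. By
Lemma~\ref{lem:three}(1),(2) they are fixed by $R_j^\e$. So $R_j^\e\Phi(\pi_k)=K_k$ as well.
\end{proof}

\begin{cor}[{cf. \cite[Theorem 7.6]{ILP}}]\label{cor:cluster}
The operations $\mR_0,\ldots,\mR_m$ preserve the quiver $Q_{n,m}$, do not depend on the
vertex at which the mutation sequence starts, and satisfy the Coxeter relations of
$\mS_{m+2}$.
\end{cor}

\begin{proof}
An automorphism does not change the quiver of a seed, and the definition of $R_j^\e$ is
invariant under a cyclic shift of the index $i$. This gives the first two claims. Since
mutations commute with automorphisms, Theorem~\ref{thm:cluster} gives
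$\mR_{j_s}\cdots\mR_{j_1}(\by)=R_{j_1}^\e\cdots R_{j_s}^\e(\by)$. The last claim now
follows from Theorem~\ref{thm:YB}.
\end{proof}

\end{document}
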